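\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}

\title{Sharp degree estimates for commutators and subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g$ be noncommuting elements of degrees $m<n$, $m\nmid n$, in a free associative algebra over any field. We prove that $\deg[f,g]\ge m-\gcd(m,n)+2$. The bound is attained for all such $m,n$ and answers a question of Drensky and Yu. We also refine the degree estimate of Makar-Limanov--Yu and Li--Yu. Together these results give a sharp degree estimate for the subalgebra generated by $f$ and $g$ in which the commutator no longer appears.
\end{abstract}

\maketitle

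\section{Introduction and the main result}

\noindent Let $A=K\langle X\rangle$ be the free associative algebra on $X=\{x_1,\dots,x_r\}$ over a field $K$. Let $f,g\in A$ be noncommuting (equivalently, algebraically independent) elements of degrees $m$ and $n$. For $0\ne P\in K\langle x,y\rangle$, let $w(P)$ be the weighted degree of $P$ when $x$ has weight $m$ and $y$ has weight $n$.

\medskip

\noindent Suppose that neither of $m,n$ divides the other. Makar-Limanov and Yu \cite{MLY} in characteristic zero, and Li and Yu \cite{LY} in every characteristic, proved that
\begin{equation}\label{old}
\deg P(f,g)\ge \frac{\deg[f,g]}{m+n}\,w(P).
\end{equation}
This is a noncommutative counterpart of the Shestakov--Umirbaev inequality \cite{SU}. The latter was refined by Kuroda \cite{K1} and V\'en\'ereau \cite{Ve}, and has recently been carried over to positive characteristic \cite{K2}.

\medskip

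\noindent However, (\ref{old}) is only as strong as our knowledge of $\deg[f,g]$. Call $f$ \emph{noncomposite} if its centralizer in $A$ is $K[f]$. Yu conjectured that $\deg[f,g]>\min(m,n)$ when $f$ and $g$ are noncomposite. Drensky and Yu \cite{DY} disproved this by examples in which $\deg[f,g]/\min(m,n)$ tends to $1/2$; see \cite{LY2} for positive characteristic. They asked whether the ratio has any positive lower bound \cite[Problem 0.4]{DY}. As far as we know, this question has remained open.

\medskip

\noindent In this paper we strengthen (\ref{old}), and then eliminate $\deg[f,g]$ from it by finding the least possible value of this degree. Write $\bar f,\bar g$ for the leading homogeneous components of $f,g$, and $\bar P$ for the component of $P$ of weight $w(P)$. Put
\[
\Delta=\Delta(f,g)=m+n-\deg[f,g],\qquad
I=\{Q\in K\langle x,y\rangle : Q(\bar f,\bar g)=0\}.
\]
The \emph{multiplicity} $\nu(P)$ is the largest $k\ge0$ such that $\bar P\in I^k$.

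\begin{theorem}\label{main}
Let $K$ be any field, and let $f,g\in A$ be noncommuting elements of degrees $m<n$ with $m\nmid n$. Put $d=\gcd(m,n)$, and let $P\in K\langle x,y\rangle\setminus K$.

\smallskip
\noindent{\rm(i)} We have $\nu(P)\le w(P)/(m+n)$ and
\[
\deg P(f,g)\ge w(P)-\nu(P)\Delta .
\]
{\rm(ii)} We have $\deg[f,g]\ge m-d+2$. Consequently
\[
\deg P(f,g)\ge w(P)-\nu(P)(n+d-2)\ge\frac{m-d+2}{m+n}\,w(P).
\]
{\rm(iii)} If $f$ is noncomposite, then
\[
\deg[f,g]\ge n-\frac{m(d-1)}{m-d}\ge n-2d+2 .
\]
Consequently
\[
\deg P(f,g)\ge w(P)-\nu(P)\frac{m(m-1)}{m-d}>\frac15\,w(P).
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, every nonconstant element of the subalgebra generated by $f$ and $g$, in particular $[f,g]$, has degree at least $\min\{m,\,m-d+2\}>m/2$. If $f$ is noncomposite, then $\deg[f,g]>n/3$; moreover $\deg[f,g]>m$ unless $n=m+d$ and $m\le d^2$.
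\end{corollary}

\noindent Part (i) contains (\ref{old}) and is obtained by refining the method of \cite{LY}. Parts (ii) and (iii) are the main contribution. They come from a B\'ezout-type count, over a skew field, for the double derivatives of $f$. The corollary answers Problems 0.1 and 0.4 of \cite{DY}. The examples at the end show that (i) and (ii) are attained for all $m,n$, and that the constants $1/2$, $1/3$ and $1/5$ are optimal.

\section{Proof of the main result}

\noindent We begin with notation and the known results that will be used. Tensor products are over $K$ unless indicated otherwise, and $K$ is central in all skew fields. For a skew field $E$ we write $E\langle X\rangle=A\otimes E$, so that the variables commute with $E$. The \emph{inner rank} of a matrix $Y$ is the least $k$ such that $Y=Y'Y''$ with $Y'$ having $k$ columns.

\begin{itemize}
\item[(F1)] The centralizer of any $f\in A\setminus K$ is $K[f_0]$ for some $f_0\in A$ \cite{B1}. Clearly $f_0$ is noncomposite. Taking leading components, we see that commuting homogeneous elements of positive degrees $m,n$ are scalar multiples of $u^{m/d},u^{n/d}$, where $u$ is homogeneous of degree $d=\gcd(m,n)$.
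\item[(F2)] Two noncommuting elements of $A$ are free generators of a free subalgebra. Submodules of free $E\langle X\rangle$-modules are free. The ring $E\langle X\rangle$ embeds in a skew field, its universal field of fractions, over which the rank of every matrix equals its inner rank over $E\langle X\rangle$ \cite[Chapters 2, 6 and 7]{C}.
\item[(F3)] (Posner's theorem.) If a prime ring with centre $Z$ satisfies a polynomial identity, then inverting $Z\setminus\{0\}$ gives a finite-dimensional central simple algebra over the field of fractions of $Z$ \cite{R}.
\item[(F4)] If $K$ is infinite, $0\neq f\in A$ and $k>\deg f$, then $f(\xi)$ is invertible for some $\xi\in M_k(K)^r$. Indeed, $f$ is not an identity of $M_k(K)$, and by Amitsur's theorem the generic matrices generate a division algebra \cite{R}.
\end{itemize}

\noindent Let $G$ be the free group on $X$, with a two-sided invariant total order that refines the degree. The Malcev--Neumann skew field $K((G))$ consists of the series in whose support every nonempty subset has a greatest element. For $a\ne0$, let $v(a)$ be the greatest element of the support of $a$, and put $\deg a=\deg v(a)$. The following lemma is due to Bergman \cite{B2}; it is also proved in \cite{LY}.

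\begin{lemma}[\textbf{on centralizers}]\label{centr}
For every nonzero $a\in K((G))$ there is $e\in K((G))$ with leading term $1$ such that the support of $e^{-1}ae$ lies in the centralizer of $v(a)$ in $G$.
\end{lemma}

\noindent In the next three lemmas, $f,g$ are arbitrary noncommuting elements of degrees $m,n$. The centralizer of $v(f)$ in $G$ is an infinite cyclic group $\langle h\rangle$, and we choose $h$ of positive degree. Apply Lemma \ref{centr} to $f$ and write
\[
f'=e^{-1}fe,\qquad g'=e^{-1}ge=g_0+s,
\]
where $f'$ and $g_0$ are supported in $\langle h\rangle$, and $s$ is supported outside $\langle h\rangle$. Conjugation by $e$ preserves leading terms. Since $[f,g]\ne0$, we have $s\ne0$.

\begin{lemma}[\textbf{on defects}]\label{defect}
We have $\deg s=n-\Delta(f,g)$. Moreover, $\Delta(\chi(f),g)=\Delta(f,g)$ for every nonconstant $\chi\in K[t]$.
\end{lemma}

\begin{proof}
The series $\chi(f')$ is supported in $\langle h\rangle$, so $[\chi(f'),g']=[\chi(f'),s]$. Its leading monomial $v(\chi(f'))$ is a positive power of $h$, which does not commute with $v(s)$. Hence $\deg[\chi(f),g]=\deg\chi(f)+\deg s$, that is, $\Delta(\chi(f),g)=n-\deg s$.
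\end{proof}

\begin{lemma}[\textbf{on multiplicities}]\label{mult}
Let $B=K\langle x,y\rangle$, $a,b\in K^*$ and $p,q\ge1$. Define homomorphisms $\pi\colon B\to K[t]$ and $\varphi\colon B\to K\langle t,S\rangle$ by
\[
\pi(x)=\varphi(x)=at^p,\qquad \pi(y)=bt^q,\qquad \varphi(y)=bt^q+S.
\]
Let $I=\ker\pi$, and let $\mathfrak s$ be the ideal generated by $S$. Then $\varphi^{-1}(\mathfrak s^k)=I^k$ for all $k$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear and gives $\varphi(I^k)\subseteq\mathfrak s^k$. Let $k\ge2$ and $\varphi(Q)\in\mathfrak s^k$. By induction, $Q\in I^{k-1}$. Put $C=\pi(B)$. For $\zeta\in\{x,y\}$ define a linear map $\delta_\zeta\colon B\to C\otimes B$ on words by
\[
\delta_\zeta(\omega)=\sum_{\omega=\omega'\zeta\omega''}\pi(\omega')\otimes\omega''.
\]
Write $\delta_yQ=\sum_j t^j\otimes Q_j$. Sorting monomials by the first occurrence of $S$ gives $\varphi(Q)=\sum_j t^jS\varphi(Q_j)$. Thus $\varphi(Q_j)\in\mathfrak s^{k-1}$, and by induction $\delta_yQ\in C\otimes I^{k-1}$. Next, a telescoping sum gives
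\[
\pi(Q)\otimes1-1\otimes Q=\sum_\zeta\bigl(\pi(\zeta)\otimes1-1\otimes\zeta\bigr)\delta_\zeta Q.
\]
So $(at^p\otimes1-1\otimes x)\delta_xQ$ vanishes in $C\otimes(B/I^{k-1})$. Looking at the highest power of $t$, we get $\delta_xQ\in C\otimes I^{k-1}$.

Choose a linear section $\sigma\colon C\to B$ of $\pi$ with $\sigma(1)=1$, and put
\[
\lambda_\zeta(c\otimes Q')=\bigl(\sigma(c)\zeta-\sigma(c\pi(\zeta))\bigr)Q'.
\]
The first factor on the right lies in $I$, so $\lambda_\zeta(C\otimes I^{k-1})\subseteq I^k$. Telescoping once more, we find $\sum_\zeta\lambda_\zeta\delta_\zeta Q=Q-\sigma\pi(Q)=Q$. Hence $Q\in I^k$.
\end{proof}

\begin{lemma}[\textbf{on degrees}]\label{degrees}
For every nonzero $P\in K\langle x,y\rangle$,
\[
\deg P(f,g)\ge w(P)-\nu(P)\Delta .
\]
\end{lemma}

\begin{proof}
If $\Delta=0$, then $\bar f$ and $\bar g$ do not commute. By (F2), $\bar P(\bar f,\bar g)\ne0$, so $\deg P(f,g)=w(P)$.

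Let $\Delta>0$. Then $\deg s<n$, so the leading terms of $f'$ and $g_0$ are those of $f$ and $g$, say $ah^p$ and $bh^q$. Also $\bar f$ and $\bar g$ commute. By (F1), $\bar f=au^{m/d}$ and $\bar g=bu^{n/d}$, where $u$ has leading coefficient $1$. Since $p/q=m/n$, the ideal $I$ of the introduction is the ideal $I$ of Lemma \ref{mult}. Therefore $\bar P(ah^p,bh^q+S)$ contains a monomial with exactly $\nu(P)$ letters $S$.

Delete from $f'$ and $g_0$ all terms of degree less than $-\nu(P)\Delta$. This leaves Laurent polynomials $f^*,g^*$ in $h$, and $P(f',g')-P(f^*,g^*+s)$ has degree less than $w(P)-\nu(P)\Delta$. Expand $P(f^*,g^*+S)$ as a linear combination of distinct formal monomials $h^{i_0}Sh^{i_1}\cdots Sh^{i_j}$. If $h$ has weight $\deg h$ and $S$ has weight $n$, the top component of this expansion is $\bar P(ah^p,bh^q+S)$. So the expansion contains a monomial of weight $w(P)$ with $\nu(P)$ letters $S$. By Lemma \ref{defect}, its degree after the substitution $S=s$ is $w(P)-\nu(P)\Delta$.

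The noncommuting elements $h$ and $v(s)$ freely generate a subgroup of $G$. Hence distinct formal monomials become series with distinct leading monomials, and the greatest of these cannot cancel. Thus $\deg P(f^*,g^*+s)\ge w(P)-\nu(P)\Delta$. The same bound follows for $P(f',g')=e^{-1}P(f,g)e$.
\end{proof}

\noindent We now turn to the upper bound for $\Delta$. In Lemmas \ref{irred}--\ref{coprime}, the field $K$ is infinite, and $f$ is a noncomposite element of degree $m$ with constant term $f(0)=0$.

Let $E$ be a skew field containing the opposite algebra $A^{\rm op}$, and let $D$ be the universal field of fractions of $E\langle X\rangle$. Thus
\[
A\otimes A^{\rm op}\subseteq E\langle X\rangle\subseteq D.
\]
We write $a$ for $a\otimes 1$, and put
\[
\mu=1\otimes f\in E,\qquad F=K(\mu)\subseteq E,\qquad \alpha=f-\mu .
\]
The element $\mu$ is transcendental over $K$.

For a polynomial or power series $a$ in $X$ over $E$, define $\rho_i(a)$ by $a=a(0)+\sum_i\rho_i(a)x_i$. For a word $\omega=x_{i_1}\cdots x_{i_k}$ put $\rho_\omega=\rho_{i_1}\cdots\rho_{i_k}$; this operator strips off the suffix $\omega$. Put
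\[
\tau_i(a)=\rho_i(a)+\rho_i(f)\mu^{-1}a(0),
\]
and define $\tau_\omega$ in the same way as $\rho_\omega$. Directly from the definitions,
\begin{gather}
a=-\alpha\mu^{-1}a(0)+\sum_i\tau_i(a)x_i,\label{expand}\\
\tau_i(ab)=a\rho_i(b)+\tau_i(a)b(0),\qquad \tau_i(\alpha)=0.\label{prod}
\end{gather}

Let $V\subseteq A$ be the $K$-span of all $\rho_\omega(f)$ with $\omega\ne1$. It has finite dimension $N$, contains $1$, and consists of elements of degree less than $m$. The $\tau_i$ act on the right $E$-space $V\otimes E\cong E^N$ as left multiplications by matrices over $F$.

\begin{lemma}[\textbf{on irreducibility}]\label{irred}
A nonzero right $E$-subspace of $V\otimes E$ that is stable under all $\tau_i$ equals $V\otimes E$.
\end{lemma}

\begin{proof}
Write $V_F=V\otimes F$ and $A_F=F\langle X\rangle$. We have $\rho_i(f)=\mu\tau_i(1)$ and $\rho_i(a)=\tau_i(a)-\tau_i(1)a(0)$. It follows that the elements $\tau_\omega(1)$ span $V_F$, and that $V_F=\sum_i\tau_i(V_F)$.

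\smallskip
\noindent\textbf{Step 1.} \emph{A nonzero stable $F$-subspace $U\subseteq V_F$ equals $V_F$.}

By (\ref{prod}), the right ideal $J=UA_F+\alpha A_F$ is stable under the $\tau_i$. So if $a\in J$ and $a(0)=0$, then all $\rho_i(a)$ lie in $J$. Let $\gamma$ be a nonzero element of $J$ of least degree. Then $\deg\gamma<m$ and $\gamma(0)\ne0$. For $0\ne a\in J$ we have $a-\gamma\gamma(0)^{-1}a(0)=\sum a_ix_i$ with $a_i\in J$ and $\deg a_i<\deg a$. Induction gives $J=\gamma A_F$, so $\gamma$ is a left factor of $f-\mu$.

The quotient of $A[\mu]$ by any irreducible polynomial of $K[\mu]$ is a domain. As in Gauss's lemma, we can therefore rescale the two factors of $f-\mu$ so that both lie in $A[\mu]$. One of them is then free of $\mu$ and divides the coefficient $-1$ of $\mu$, so it is a scalar. Since $\deg\gamma<m$, this factor is $\gamma$. Thus $1\in J$.

Write $1=\sum_j u_jb_j+\alpha b$ with $u_j\in U$. By (\ref{prod}), each application of a $\tau_i$ gives an expression of the same form in which the maximal degree of the right factors has dropped. Hence there is $L$ such that $\tau_\omega(1)\in U$ whenever $\deg\omega\ge L$. It follows that
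\[
V_F=\sum_{\deg\omega=L}\tau_\omega(V_F)\subseteq U.
\]

\smallskip
\noindent\textbf{Step 2.} \emph{An $F$-linear endomorphism $T$ of $V_F$ that commutes with all $\tau_i$ is a scalar.}

Put $b=T(1)$, and let $\equiv$ denote congruence modulo $\alpha A_F$. By (\ref{expand}), $T(a)\equiv\sum_iT(\tau_i(a))x_i$ for $a\in V_F$. For $a=1$ this reads
\[
b\equiv\mu^{-1}\sum_iT(\rho_i(f))x_i .
\]
Hence $T(a)\equiv\sum_iT(\rho_i(a))x_i+ba(0)$ for all $a\in V_F$, and induction on the degree gives $T(a)\equiv ba$. The displayed congruence now becomes $b\equiv\mu^{-1}bf$. Thus $b\alpha=\alpha b'$ for some $b'\in A_F$.

After scaling $T$, we may assume that $b=\sum\mu^kb_k$ and $b'$ lie in $A[\mu]$. The $K$-linear map $\sum\mu^ka_k\mapsto\sum f^ka_k$ from $A[\mu]$ to $A$ kills $\alpha A[\mu]$. It sends $b\alpha$ to $[\hat b,f]$, where $\hat b=\sum f^kb_k$. So $\hat b$ commutes with $f$, and $\hat b\in K[f]$ because $f$ is noncomposite. Since $\deg b_k<m$, comparison of degrees gives $b_k\in K$ for all $k$. Hence $b\in F$. As the $\tau_\omega(1)$ span $V_F$, the map $T$ is multiplication by $b$.

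\smallskip
\noindent\textbf{Step 3.} \emph{Passing from $F$ to $E$.}

Let $\mathfrak A\subseteq M_N(F)$ be the unital $K$-algebra generated by the $\tau_i$. Steps 1 and 2 and the density theorem give $F\mathfrak A=M_N(F)$. So $\mathfrak A$ is a prime ring with a polynomial identity, and its centre is $Z=\mathfrak A\cap F$. Let $F'\subseteq F$ be the field of fractions of $Z$. By (F3), $\mathfrak B=F'\mathfrak A$ is central simple over $F'$, and the surjection $\mathfrak B\otimes_{F'}F\to M_N(F)$ is an isomorphism. The determinant of an element of $M_k(\mathfrak B)\subseteq M_{kN}(F)$ is thus its reduced norm, and lies in $F'$.

We claim that for $\xi\in M_k(K)^r$,
\begin{equation}\label{det}
\det\Bigl(1-\sum_i\tau_i\otimes\xi_i\Bigr)=\det\bigl(1-\mu^{-1}f(\xi)\bigr).
\end{equation}
Define $H_1\colon K^k\to V\otimes K^k$ and $H_2\colon V\otimes K^k\to K^k$ by $H_1(\eta)=\sum_i\rho_i(f)\otimes\xi_i\eta$ and $H_2(a\otimes\eta)=a(0)\eta$. The operator $H=\sum_i\rho_i\otimes\xi_i$ is nilpotent, and $\sum_i\tau_i\otimes\xi_i=H+\mu^{-1}H_1H_2$. So the left side of (\ref{det}) equals $\det(1-\mu^{-1}H_2(1-H)^{-1}H_1)$. Finally,
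\[
H_2(1-H)^{-1}H_1=\sum_{\omega\ne1}(\rho_\omega f)(0)\,\omega(\xi)=f(\xi),
\]
which proves the claim.

By (\ref{det}) and (F4), the field $F'$ contains a polynomial in $\mu^{-1}$ of degree $k$ for every $k>m$. The degree $[F:F']$ divides all these $k$. Hence $F'=F$ and $\mathfrak B=M_N(F)$.

Now let $U\neq0$ be a stable right $E$-subspace of $E^N$. It is stable under $\mathfrak A$. Since it is finite-dimensional, it is also stable under the inverses of the nonzero elements of $Z$. So it is stable under $\mathfrak B=M_N(F)$, and in particular under the matrix units. Therefore $U=E^N$.
\end{proof}

\noindent Let $z$ be a central variable. Define a homomorphism $\iota\colon E\langle X\rangle\to D[z]$ by $\iota(a)=az^k$ for $a$ homogeneous of degree $k$. It extends to a homomorphism $E\langle\langle X\rangle\rangle\to D[[z]]$ of power series rings.

\begin{lemma}[\textbf{on recurrences}]\label{rec}
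Let $a\in D[z]$ and $\theta\in E\langle\langle X\rangle\rangle$. If $a\,\iota(\theta)\in D[z]$, then $a\,\iota(\rho_i(\theta))\in D[z]$ for all $i$.
\end{lemma}

\begin{proof}
Write $a=\sum_{j=0}^la_jz^j$, and consider the right $E\langle X\rangle$-module
\[
M=\Bigl\{(b_0,\dots,b_l)^{\mathsf T}\in E\langle X\rangle^{l+1}:\ \sum_ja_jz^j\iota(b_j)=0\Bigr\}.
\]
It is graded: a column has degree $k$ when each $b_j$ is homogeneous of degree $k-j$. By (F2) it is free. We show that it has finite rank.

Suppose not. Let $Y$ be a matrix whose columns are $l+2$ elements of a basis of $M$, and let $M_0$ be the direct summand that they span. Write $Y=Y'Y''$, where $Y'$ has $k$ columns and $k\le l+1$ is the inner rank of $Y$. Then $Y''$ has inner rank $k$, so by (F2) its rows are left independent over $D$. The rows of $\iota(Y'')$ are then left independent over $D[z]$. Indeed, a nontrivial relation, divided by a suitable power of $z-1$, would remain nontrivial at $z=1$. Since the row $(a_jz^j)_j$ annihilates $\iota(Y')\iota(Y'')$, it annihilates $\iota(Y')$. So the columns of $Y'$ lie in $M$. Their projections to $M_0$ generate $M_0$, which is free of rank $l+2>k$. This is impossible over a subring of a skew field.

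Thus $M$ has finitely many homogeneous generators $y_j$. A homogeneous element of $M$ of large degree has the form $\sum y_jc_j$ with $c_j(0)=0$. Applying $\rho_i$ to its entries gives $\sum y_j\rho_i(c_j)$, which again lies in $M$.

Let $\theta_k$ be the homogeneous components of $\theta$. The condition $a\,\iota(\theta)\in D[z]$ says that $(\theta_k,\dots,\theta_{k-l})^{\mathsf T}\in M$ for all large $k$. By the previous paragraph, $\rho_i(\theta)$ satisfies the same condition.
\end{proof}

\noindent The \emph{double derivatives} $\partial_i\colon A\to A\otimes A^{\rm op}$ are the linear maps given on words by
\[
\partial_i\omega=\sum_{\omega=\omega'x_i\omega''}\omega'\otimes\omega''.
\]
They satisfy $\partial_i(ab)=(a\otimes1)\partial_ib+(1\otimes b)\partial_ia$.

\begin{lemma}[\textbf{on coprimality}]\label{coprime}
The right ideal $J$ of $D[z]$ generated by $\iota(\alpha)$ and $\iota(\partial_1f),\dots,\iota(\partial_rf)$ equals $D[z]$.
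\end{lemma}

\begin{proof}
Write $J=\gamma D[z]$ and $\iota(\alpha)=\gamma a$. Since $\alpha(0)=-\mu\neq 0$, both $\alpha$ and $\gamma$ are invertible as power series. Let
\[
U=\{b\in V\otimes E:\ \iota(b)\in J\}.
\]
This is a right $E$-subspace. It contains the elements $\partial_if=\sum_\omega\rho_{x_i\omega}(f)\otimes\omega$, which are not all zero.

We have $\gamma^{-1}\iota(b)=a\,\iota(\alpha^{-1}b)$. So an element $b\in V\otimes E$ lies in $U$ if and only if $a\,\iota(\alpha^{-1}b)\in D[z]$. By (\ref{expand}), $\rho_i(\alpha^{-1}b)=\alpha^{-1}\tau_i(b)$. Lemma \ref{rec} now shows that $U$ is stable under the $\tau_i$. By Lemma \ref{irred}, $1\in U$.
\end{proof}

\noindent We can now count dimensions. In the next lemma $K$ is arbitrary, and either of $m,n$ may be the larger.

\begin{lemma}[\textbf{on commutators}]\label{comm}
Let $f,g\in A$ be noncommuting elements of degrees $m,n$, and let $d=\gcd(m,n)$. If $f$ is noncomposite, then
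\[
(m-d)\,\Delta(f,g)\le m(m-1).
\]
\end{lemma}

\begin{proof}
Centralizers are given by linear equations, so they are compatible with extension of $K$. We may therefore assume that $K$ is infinite. We may also assume that $f(0)=0$, $\Delta>0$ and $d<m$. By (F1), after scaling we have $\bar f=u^p$ and $\bar g=u^q$, where $p=m/d$ and $q=n/d$ are coprime.

Let $R=D[z_1,z_2]$, with central variables and graded by the total degree in $z_1,z_2$. Let $R_{\le k}$ be the right $D$-space of elements of degree at most $k$. Embed $A\otimes A^{\rm op}$ in $R$ by
\[
a\otimes b\mapsto(a\otimes b)\,z_1^{\deg a}z_2^{\deg b}\qquad(a,b\text{ homogeneous}).
\]
Setting $z_1=z$ and $z_2=1$ turns this embedding into $\iota$. In $R$ consider
\[
\alpha=f\otimes1-1\otimes f,\qquad\beta=g\otimes1-1\otimes g,
\]
of degrees $m$ and $n$. With $c=[f,g]$ we have
\begin{equation}\label{key}
\alpha\beta-\beta\alpha=c\otimes1-1\otimes c,\qquad
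\alpha\,\partial_ig-\beta\,\partial_if=\partial_ic .
\end{equation}
The right sides have degrees at most $m+n-\Delta$ and $m+n-\Delta-1$, respectively. For large $k$, we estimate from both sides the codimension of
\[
J_k=\alpha R_{\le k-m}+\sum_i(\partial_if)R_{\le k-m+1}
\]
in $R_{\le k}$.

\smallskip
\noindent\textbf{The codimension is at most $m(m-1)$.}
The quotient $W=D[z]/\iota(\alpha)D[z]$ has right $D$-dimension $m$. Let $W_j\subseteq W$ be spanned by the classes of $\iota(\partial_if)z^l$ with $l<j$. If $W_{j+1}=W_j$, then $W_j$ is a submodule containing the classes of all $\iota(\partial_if)$, so $W_j=W$ by Lemma \ref{coprime}. Hence $\dim W_j\ge j$ for $j\le m$. We can thus choose $b_1,\dots,b_m\in R$, where $b_j$ has the form $(\partial_if)z_1^l$ with $l<j$, whose classes at $z_2=1$ form a basis of $W$.

The sum $\alpha R+\sum_jb_jD[z_2]$ is direct. For if $\alpha a_0+\sum b_ja_j=0$ with $a_0\in R$ and $a_j\in D[z_2]$ for $j\geq1$, then setting $z_2=1$ shows that $a_0,\dots,a_m$ are all divisible by $z_2-1$. Dividing and repeating shows that they are zero.

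Now $b_jz_2^l\in J_k$ for $0\le l\le k-m-j+2$, and $\alpha R_{\le k-m}$ has codimension $\sum_{j=1}^m(k-j+2)$ in $R_{\le k}$. So the codimension of $J_k$ is at most
\[
\sum_{j=1}^m\bigl((k-j+2)-(k-m-j+3)\bigr)=m(m-1).
\]

\smallskip
\noindent\textbf{The codimension is at least $(m-d)\Delta$.}
By (\ref{key}),
\[
\beta J_k\subseteq\alpha R+R_{\le k+n-\Delta}.
\]
Let $a\in J_k$ have degree $l>k-\Delta$. Then $\deg(\beta a)>k+n-\Delta$, so the leading homogeneous components satisfy $\bar\beta\bar a\in\bar\alpha R$.

Let $u_1,u_2\in R$ be the images of $u\otimes1$ and $1\otimes u$. They commute, and
\[
\bar\alpha=u_1^p-u_2^p=(u_1-u_2)\Phi,\qquad
\bar\beta=u_1^q-u_2^q=(u_1-u_2)\Psi,
\]
where $\Phi,\Psi\in K[u_1,u_2]$. Since $R$ is a domain, $\Psi\bar a\in\Phi R$. The polynomials $(t^p-1)/(t-1)$ and $(t^q-1)/(t-1)$ are coprime in every characteristic. Hence some power $u_2^j$ lies in the ideal of $K[u_1,u_2]$ generated by $\Phi$ and $\Psi$, and $u_2^j\bar a\in\Phi R$.

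The element $u_2$ is $z_2^d$ times a unit of $D$ that commutes with $\Phi$. So $z_2^{jd}\bar a\in\Phi R$. Since $R/z_2R$ is a domain and $\Phi\notin z_2R$, we conclude that $\bar a\in\Phi R$.

The element $\Phi$ is homogeneous of degree $m-d$. Therefore, in each of the $\Delta$ degrees $l$ with $k-\Delta<l\le k$, the leading components of the elements of $J_k$ lie in a subspace of codimension $m-d$. Summing over $l$ gives the lower bound, and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Note that $m\ge2d$ and $n\ge m+d$.

(i) The inequality for $\deg P(f,g)$ is Lemma \ref{degrees}. The ideal $I$ is weighted homogeneous and contains no monomial. A monomial of weight less than $m+n$ is a power of $x$ or of $y$. Distinct such monomials have distinct weights, because $\operatorname{lcm}(m,n)\ge2n>m+n$. So every nonzero homogeneous element of $I$ has weight at least $m+n$. Hence $w(P)\ge\nu(P)(m+n)$.

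(iii) Lemma \ref{comm} gives
\begin{equation}\label{bound}
\Delta\le\frac{m(m-1)}{m-d}=m+\frac{m(d-1)}{m-d}\le m+2d-2.
\end{equation}
This is the stated bound for $\deg[f,g]$. The bound for $\deg P(f,g)$ follows from (i), since $n\ge3d$ implies
\[
\frac{n-2d+2}{m+n}>\frac{n-2d}{2n-d}\ge\frac15 .
\]

(ii) By (F1), $f=\chi(f_0)$ for a noncomposite $f_0$, whose degree $m_0$ divides $m$. Clearly $[f_0,g]\ne0$, and $\Delta=\Delta(f_0,g)$ by Lemma \ref{defect}.

Suppose that $m_0\mid n$. Then $m_0\le d$. A nonzero commutator has degree at least $2$, because its image in $K[X]$ vanishes. Hence $\Delta\le m_0+n-2\le n+d-2$.

Suppose that $m_0\nmid n$. Then $d_0=\gcd(m_0,n)$ satisfies $d_0\le d$ and $2d_0\le m_0$. Applying Lemma \ref{comm} to $f_0$ and $g$, we get as in (\ref{bound})
\[
\Delta\le m_0+2d_0-2\le m+2d-2\le n+d-2.
\]

In both cases $\deg[f,g]\ge m-d+2$. The bound for $\deg P(f,g)$ follows from (i). \qed

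\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $P$ be nonconstant. If $w(P)<m+n$, then $\nu(P)=0$ and $\deg P(f,g)\ge w(P)\ge m$. Otherwise $\deg P(f,g)\ge m-d+2$ by (ii).

Now let $f$ be noncomposite. By (iii), $\deg[f,g]\ge n-2d+2>n/3$. If $\deg[f,g]\le m$, the same inequality forces $n=m+d$. The sharper inequality in (iii) then gives $d(m-d)\le m(d-1)$, that is, $m\le d^2$. \qed

\medskip

\noindent The following three pairs are taken from the literature. In the first two, $m<n$ are arbitrary positive integers with $m\nmid n$.

\begin{example}
Let $f=x_1^m$ and $g=x_1^n+x_2$, as in \cite{LY}. Then $\Delta=n-1$. Lemma \ref{mult} shows that $\deg P(f,g)=w(P)-\nu(P)\Delta$ for \emph{every} nonzero weighted homogeneous $P$, so (i) is sharp for each such $P$. For instance, $P=x^{n/d}-y^{m/d}$ has $\nu(P)=1$. Here (i) subtracts $\Delta$ from $w(P)$, whereas (\ref{old}) subtracts $\frac{mn}{d(m+n)}\Delta$.
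\end{example}

\begin{example}
Let $u=x_1+x_2^d$, $f=u^{m/d}$ and $g=u^{n/d}+x_2$, as in the introduction of \cite{DY}. Then $[u,g]=[x_1,x_2]$, so Lemma \ref{defect} gives $\Delta=n+d-2$. Thus $\deg[f,g]=m-d+2$. All inequalities in (ii) are equalities for $P=[x,y]^k$, and the first bound of Corollary \ref{cor} is attained.
\end{example}

\begin{example}
Let $k\ge2$, $u=(x_1x_2)^kx_1$, and
\[
f=u^2+x_1x_2+x_2x_1,\qquad g=u^3+ux_1x_2+ux_2x_1+x_2x_1u.
\]
By \cite{DY,LY2}, both elements are noncomposite, and $\deg[f,g]=d+4$. Here $d=2k+1$, $m=2d$ and $n=3d$, so (iii) gives $\deg[f,g]\ge d+2$. Letting $k\to\infty$ and taking $P=[x,y]$, we see that none of the constants $1/2$, $1/3$ and $1/5$ can be increased, even when both $f$ and $g$ are noncomposite.
\end{example}

\begin{remark}
By (ii), if $\deg[f,g]=2$, then one of $m,n$ divides the other. In rank two this was known from the commutator test of Dicks \cite{D}. The analogue of (ii) for polynomial algebras is false: an example of Makar-Limanov \cite[Example 1.1]{DY} has arbitrarily large degrees, neither dividing the other, and a Jacobian of degree $1$. Corollary \ref{cor} confines the counterexamples to Yu's conjecture to the case $n=m+d$, $m\le d^2$. We do not know whether there is one with $m\ge3d$.
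\end{remark}

\section{Acknowledgements}

\noindent Several ideas used above come from earlier work. The decomposition $g'=g_0+s$ and the substitution in Lemma \ref{degrees} follow Makar-Limanov--Yu \cite{MLY} and Li--Yu \cite{LY}. Measuring the drop in degree by a multiplicity is modelled on Kuroda \cite{K1} and V\'en\'ereau \cite{Ve}. The telescoping in Lemma \ref{mult} is the argument behind Lewin's matrix representation \cite{L}. The operators $\tau_i$ form the usual linear realization of $(f-\mu)^{-1}$. Steps 1 and 2 of Lemma \ref{irred} are a version of Vol\v{c}i\v{c}'s free Bertini theorem \cite{Vo}, proved with the transduction and eigenring methods of Cohn \cite{C}. Lemma \ref{rec} is related to the principle of Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KV} that backward shifts create no new singularities of a noncommutative rational function.

\end{document}
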